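\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\odd}{\operatorname{odd}}

\begin{document}
\title[Sharp thresholds for the randomized GP hierarchy]{Sharp regularity thresholds for the randomized Gross-Pitaevskii hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Gross-Pitaevskii hierarchy on $\T^3$ with the randomized collision operator of Sohinger and Staffilani, who proved an averaged estimate for this operator at regularity $\alpha>\frac34$. We show that their range is optimal for general density matrices, and that for bosonic density matrices the optimal range is $\alpha\geq0$.

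Our main result concerns the hierarchy in which all collisions are randomized by the same signs. Here the Duhamel terms were known to converge to zero at low regularity under a non-resonance condition that excludes bosonic density matrices. We prove that they converge to zero for all bosonic density matrices obeying the usual Hilbert-Schmidt a priori bound if and only if $\alpha>\frac12$. This is the whole subcritical range, and it contains the energy space.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup of the problem}

A \emph{density matrix of order $k$} is a function on $\T^{3k}\times\T^{3k}$. The Gross-Pitaevskii hierarchy couples a sequence of such functions through the collision operators $B_{j,k+1}$. Sohinger and Staffilani \cite{SS} inserted random signs into these operators and were led to the system
\begin{equation}\label{GP}
i\partial_t\gamma^{(k)}+(\Delta_{\vec x_k}-\Delta_{\vec x_k'})\gamma^{(k)}=[B^{(k+1)}]^{\omega_{k+1}}\gamma^{(k+1)},\qquad
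[B^{(k+1)}]^{\omega}:=\sum_{j=1}^k[B_{j,k+1}]^{\omega}.
\end{equation}
It is called \emph{independently randomized} if the $\omega_k$ are independent, and \emph{dependently randomized} if they all equal one $\omega\in\Omega$. Regularity is measured in the space $H^\alpha$ with the Hilbert-Schmidt norm $\|\gamma\|_\alpha:=\|S^{(k,\alpha)}\gamma\|_{L^2}$. Definitions are given in Section \ref{notation}.

The main theorem of \cite{SS} is the estimate
\begin{equation}\label{SSbound}
\big\|[B_{j,k+1}]^{\omega}\gamma\big\|_{L^2(\Omega;H^\alpha)}\leq C\|\gamma\|_\alpha\qquad\text{for }\alpha>\tfrac34 .
\end{equation}
Our aim is to find the exact range of $\alpha$, both in this estimate and in its analogue for Duhamel expansions of arbitrary length.

We call $\gamma(\vec x_k;\vec x_k')$ \emph{bosonic} if it is symmetric in $x_1,\dots,x_k$ and, separately, in $x_1',\dots,x_k'$. Marginals of Bose gases and factorized density matrices have this property. We impose no positivity or trace condition.

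\begin{theorem}\label{T1}
Let $1\leq j\leq k$.

(a) Let $\alpha\geq0$, $2\leq p<\infty$ and $C_0:=2^{3/2}3^{\alpha/2}$. Every bosonic $\gamma$ of order $k+1$ satisfies
\[
\big\|[B_{j,k+1}]^{\omega}\gamma\big\|_{L^p(\Omega;H^\alpha)}\leq C_0(p-1)^{3/2}\|\gamma\|_\alpha .
\]
For arbitrary $\gamma$ the same bound holds for $[B_{j,k+1}]^\omega-E_j$. Here $E_j$ is a deterministic operator which vanishes on bosonic density matrices and is bounded when $\alpha>\frac34$.

(b) The estimate \eqref{SSbound} fails for general density matrices if $\alpha\leq\frac34$, and for bosonic ones if $\alpha<0$. In both cases it still fails if $\gamma$ is evolved freely and the left side is averaged in time.
\end{theorem}

Part (a) contains \eqref{SSbound}. Optimizing in $p$ gives the tail bound $C\exp(-c\lambda^{2/3})$ for the probability that $\|[B_{j,k+1}]^\omega\gamma\|_\alpha>\lambda\|\gamma\|_\alpha$. An exponential bound was suggested in \cite{SS}.

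As in \cite{SS}, we now fix a deterministic sequence $(\gamma^{(k)}(t))_k$, measurable in $t$, with
\begin{equation}\label{apriori}
\|\gamma^{(k)}(t)\|_\alpha\leq C_1^k\qquad\text{for all }k,t .
\end{equation}
It need not solve any equation. With $\U$ denoting the free evolution, its Duhamel terms are
\begin{multline}\label{sigma}
\sigma^{(k)}_n(t):=(-i)^n\int_{t>t_1>\dots>t_n>0}\U(t-t_1)[B^{(k+1)}]^{\omega_{k+1}}\,\U(t_1-t_2)\cdots\\
\cdots\,\U(t_{n-1}-t_n)[B^{(k+n)}]^{\omega_{k+n}}\gamma^{(k+n)}(t_n)\,dt_1\cdots dt_n .
\end{multline}

\begin{theorem}\label{T2}
Consider the independent randomization. If $\alpha\geq0$ and the $\gamma^{(k)}(t)$ are bosonic and satisfy \eqref{apriori}, then
\[
\sup_{0\leq t\leq T}\|\sigma_n^{(k)}(t)\|_{L^2(\prod_l\Omega_l;H^\alpha)}\leq(2C_1)^k(2C_0C_1T)^n .
\]
\end{theorem}

For the dependent randomization, Theorem \ref{T1} cannot be iterated, and the threshold turns out to be different. The following is our main result.

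\begin{theorem}\label{T3}
Consider the dependent randomization.

(a) Let $\alpha>\frac12$. There are $C,\delta>0$ depending only on $\alpha$, and $A_k$ depending only on $\alpha,k$, such that for all $n,k\geq1$, $0<T\leq1$ and all bosonic $\gamma^{(n+k)}(t)$,
\[
\sup_{0\leq t\leq T}\|\sigma^{(k)}_n(t)\|_{L^2(\Omega;H^\alpha)}\leq A_k(CT^\delta)^n\sup_{0\leq t\leq T}\|\gamma^{(n+k)}(t)\|_\alpha .
\]
Thus, under \eqref{apriori}, there is $T=T(\alpha,C_1)>0$ such that for every $k$ the left side tends to zero geometrically as $n\to\infty$.

(b) Let $\alpha\leq\frac12$, $k\geq1$ and $T,C_1>0$. There is a sequence of bosonic, positive semidefinite trigonometric polynomials whose free evolutions satisfy \eqref{apriori}, and for which the left side tends to infinity.
\end{theorem}

As a consequence we obtain local solutions of the dependently randomized hierarchy for bosonic initial data of regularity $\alpha>\frac12$; see Corollary \ref{existence}.

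\begin{remark}
Two questions are not settled here. First, without symmetry each Duhamel term is bounded for $\alpha>\frac34$ (Remark \ref{nonsym}), but we do not prove convergence as $n\to\infty$ in that class. Second, since the sequence in \eqref{apriori} is deterministic, Theorem \ref{T3} is not a uniqueness theorem for \eqref{GP}.
\end{remark}

\subsection{Previously known results}

Klainerman and Machedon \cite{KM} studied the hierarchy on $\mathbb R^3$ by combining a spacetime estimate in Hilbert-Schmidt norms with a regrouping of the Duhamel terms. On $\T^3$, Gressman, Sohinger and Staffilani \cite{GSS} proved the spacetime estimate for $\alpha>1$ and disproved it at $\alpha=1$.

The closest works to ours are \cite{SS} and its sequel by Sohinger \cite{So}. The first proves convergence to zero of \eqref{sigma}, and the second constructs local solutions. For the independent randomization, both require $\alpha>\frac34$. For the dependent randomization, both allow $\alpha\geq0$ but assume non-resonance. In \cite{SS} this means that the Fourier coefficients are supported where $|\xi_1|>\dots>|\xi_k|>|\xi_1'|>\dots>|\xi_k'|$. No nonzero bosonic density matrix of order $k\geq2$ has this property.

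For positive trace class sequences, the quantum de Finetti theorem reduces the deterministic hierarchy to factorized states; see \cite{CHPS,HS,ALR}. That reduction is not available under \eqref{apriori} alone. For the cubic nonlinear Schr\"odinger equation on $\T^3$, the exponent $\frac12$ is critical for scaling. Local well-posedness above it is due to Bourgain \cite{B93}, and unconditional uniqueness at the critical exponent is the subject of the recent preprint \cite{LZ}.

\subsection{Ideas and techniques used in the proofs}

The restriction $\alpha>\frac34$ comes from partial traces, and these cancel on bosonic density matrices. This is the hierarchy version of the Wick ordering used by Bourgain \cite{B96}. It gives Theorems \ref{T1} and \ref{T2} quickly.

For Theorem \ref{T3} we expand in ternary trees, as in \cite{Ch}; this plays the role of the regrouping in \cite{KM}. Averaging in $\omega$ fixes the set of frequencies of odd multiplicity, and the other frequencies come in pairs. The difficulty, familiar from wave turbulence \cite{DH}, is that there are factorially many pairings, while we need an exponential bound.

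We do not estimate the pairings one at a time. We cut the trees into pieces of large but bounded size, and write the sum over pairings as the expectation of a product of Gaussian polynomials, one for each piece. The moment inequality of Lata{\l}a \cite{La}, in the form due to Adamczak and Wolff \cite{AW}, reduces the problem to tensor norms of one piece. We bound these by a planar lattice point argument. It builds on Bourgain's $L^4$ estimate \cite{B93}, and on the divisor bound and tensor contractions of Deng, Nahmod and Yue \cite{DNY1,DNY2}.

A weighted Schur test finishes the proof. If there are $m$ leaves, a leaf of frequency $M$ costs $\min(M,m)^{1/2}$ in the column sums and $M/\min(M,m)^{1/2}$ in the row sums. The geometric mean is $M^{1/2}$, whatever the value of $m$.

\subsection{Organization of the paper}

Section \ref{notation} fixes notation. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{single} and \ref{independent}. Section \ref{counting} contains the counting estimates. Section \ref{dependent} applies them to prove Theorem \ref{T3}(a), and ends with the counterexample for Theorem \ref{T3}(b).

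\section{Notation}\label{notation}

\subsection{Fourier coefficients of density matrices}

We normalize the measure on $\T^3=(\mathbb R/2\pi\Z)^3$ and identify a density matrix with its coefficients $\gamma(\vec\xi;\vec\xi')$ in the basis $e^{i\sum\xi_j\cdot x_j-i\sum\xi_j'\cdot x_j'}$. The unprimed entries of $(\vec\xi;\vec\xi')$ have \emph{sign} $\iota=1$, and the primed entries have sign $\iota=-1$. Let $(h_\xi(\omega))_{\xi\in\Z^3}$ be independent, uniformly distributed signs. The operators $S^{(k,\alpha)}$, $\U(t)$ and $T^\omega$ multiply the coefficients by
\[
\prod_j\langle\xi_j\rangle^\alpha\langle\xi_j'\rangle^\alpha,\qquad
e^{-it\sum_j(|\xi_j|^2-|\xi_j'|^2)},\qquad
\prod_jh_{\xi_j}h_{\xi_j'},
\]
respectively. The last two are isometries of $H^\alpha$.

For a finite family $X$ of frequencies, $\odd(X)$ is the set of values that occur in $X$ an odd number of times. The \emph{size} of $\xi$ is the dyadic number $M\geq2$ with $M/2\leq\langle\xi\rangle<M$. There are at most $M^6$ frequencies of size $M$.

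\subsection{The collision operators}

We have $B_{j,k+1}=B^+_{j,k+1}-B^-_{j,k+1}$, where
\begin{equation}\label{B}
(B^+_{j,k+1}\gamma)(\vec\xi;\vec\xi')=\sum_{p_1-p_2+p_3=p_0}\gamma(\xi_1,\dots,\xi_{j-1},p_1,\xi_{j+1},\dots,\xi_k,p_3;\vec\xi',p_2),\qquad p_0:=\xi_j,
\end{equation}
and $B^-_{j,k+1}$ is obtained by exchanging the primed and unprimed variables. The randomization multiplies each summand by $h_{p_0}h_{p_1}h_{p_2}h_{p_3}$. Since $h_\xi^2=1$, this says that
\begin{equation}\label{conj}
[B^\pm_{j,k+1}]^\omega=T^\omega B^\pm_{j,k+1}T^\omega .
\end{equation}
The operators $B^{(k+1)}=\sum_jB_{j,k+1}$, $T^\omega$ and $\U(t)$ preserve the bosonic class.

All estimates are proved for trigonometric polynomials. For other density matrices, the operators and the Duhamel terms are defined by continuous extension.

\section{The randomized estimate for one collision}\label{single}

Given $p_0=p_1-p_2+p_3$, put $a:=p_1-p_2$ and $b:=p_3-p_2$. Then
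\begin{equation}\label{phase}
|p_0|^2-|p_1|^2+|p_2|^2-|p_3|^2=2a\cdot b .
\end{equation}
We call $(p_1,p_2,p_3)$ \emph{admissible} if $a,b$ are both nonzero or both zero. The function $\chi:=1-\mathbf 1_{a=0}-\mathbf 1_{b=0}$ equals $\pm1$ on admissible triples and vanishes on the others.

\begin{proof}[Proof of Theorem \ref{T1}]
(a) Let $W_j^\pm$ be $[B^\pm_{j,k+1}]^\omega$ with the factor $\chi$ inserted in the sum. The four random signs cancel when $a=0$ or $b=0$. Hence
\[
[B^\pm_{j,k+1}]^\omega=W_j^\pm+\operatorname{Tr}+E_j^\pm ,
\]
where $\operatorname{Tr}\gamma=\sum_\eta\gamma(\vec\xi,\eta;\vec\xi',\eta)$,
\[
E_j^+\gamma=\sum_\eta\gamma(\xi_1,\dots,\xi_{j-1},\eta,\xi_{j+1},\dots,\xi_k,\xi_j;\vec\xi',\eta),
\]
and $E_j^-$ is the primed analogue. With $E_j:=E_j^+-E_j^-$ we get
\begin{equation}\label{wick}
[B_{j,k+1}]^\omega=W_j^+-W_j^-+E_j .
\end{equation}
On bosonic density matrices $E_j^\pm=\operatorname{Tr}$, so $E_j=0$. For $\alpha>\frac34$ the operator $E_j$ is bounded by Cauchy-Schwarz, as $\sum\langle\eta\rangle^{-4\alpha}<\infty$.

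Fix $p_0$. We claim that the character $h_{p_1}h_{p_2}h_{p_3}$ determines an admissible triple up to the exchange of $p_1$ and $p_3$. If the three frequencies are distinct, it determines the set $\{p_1,p_2,p_3\}$, and $2p_2=p_1+p_2+p_3-p_0$. Otherwise $p_1=p_3$, the character is $h_{p_2}$, and $2p_1=p_0+p_2$. This proves the claim.

Distinct characters are orthogonal, and $\langle p_0\rangle^2\leq3\langle p_1\rangle^2\langle p_2\rangle^2\langle p_3\rangle^2$. Therefore
\[
\E\|W_j^\pm\gamma\|_\alpha^2\leq2\cdot3^\alpha\|\gamma\|_\alpha^2\qquad(\alpha\geq0).
\]
This is the case $p=2$. Each coefficient of $W_j^\pm\gamma$ is $h_{p_0}$ times a polynomial $F$ of degree at most three in the signs. Bonami's inequality \cite{Bon} gives $\|F\|_{L^p}\leq(p-1)^{3/2}\|F\|_{L^2}$, and Minkowski's inequality completes the proof.

(b) Let $\gamma$ have coefficient $\langle\eta\rangle^{-4\alpha}$ when $\xi_j=\xi_{k+1}'=\eta$, $0<|\eta|\leq N$, and all other entries are zero. Let its other coefficients vanish. Put $\Sigma:=\sum_{0<|\eta|\leq N}\langle\eta\rangle^{-4\alpha}$. Then $\|\gamma\|_\alpha=\Sigma^{1/2}$, whereas $([B_{j,k+1}]^\omega\gamma)(0;0)=\Sigma$ for every $\omega$. If $\alpha\leq\frac34$, then $\Sigma\to\infty$ as $N\to\infty$.

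Next, let $\gamma$ be the indicator function of the orbit of $(\eta,-\eta,0,\dots,0;0,\dots,0)$ under permutations of the unprimed entries. It is bosonic, $\|\gamma\|_\alpha\sim_k\langle\eta\rangle^{2\alpha}$, and $|([B_{j,k+1}]^\omega\gamma)(0;0)|=2$. Letting $|\eta|\to\infty$ rules out $\alpha<0$. In both examples $\U(t)\gamma$ is a unimodular multiple of $\gamma$, so averaging in time changes nothing.
\end{proof}

\section{The independently randomized hierarchy}\label{independent}

\begin{proof}[Proof of Theorem \ref{T2}]
In \eqref{sigma}, the operator $[B^{(l+1)}]^{\omega_{l+1}}$ acts on a bosonic density matrix that does not depend on $\omega_{l+1}$. By Theorem \ref{T1} and Fubini's theorem, it increases the norm by a factor of at most $C_0l$. The time simplex has volume at most $T^n/n!$. Thus the norm of $\sigma_n^{(k)}(t)$ is at most
\[
\binom{n+k-1}{n}(C_0T)^nC_1^{n+k}\leq(2C_1)^k(2C_0C_1T)^n .\qedhere
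\]
\end{proof}

\section{Counting estimates on trees}\label{counting}

\subsection{Lattice points in the plane}

Coordinates of lattice vectors are written as superscripts. The first lemma is from \cite{DNY1}; we include its short proof.

\begin{lemma}\label{divisor}
A nonzero $c\in\Z[i]$ has $O_\eps(L^\eps)$ factorizations $c=ab$ in $\Z[i]$ with $a$ and $b$ in two given discs of radius $L\geq1$. The bound is uniform in $c$ and in the centers.
\end{lemma}

\begin{proof}
Let $R$ be the larger of the moduli of the centers, say that of the disc for $a$. If $R\leq256L^3$, then $|c|\lesssim L^6$ and the usual divisor bound applies. Otherwise $a$ takes at most two values. Indeed, the least common multiple of three values would divide $c$ and have modulus at least
\[
\frac{|a_1a_2a_3|}{\prod_{i<j}|a_i-a_j|}\geq\frac{R^3}{64L^3}>4R^2\geq|c| .\qedhere
\]
\end{proof}

\begin{lemma}\label{planar}
Fix $c\in\Z$ and four discs of radius $L\geq1$. Let $\mathcal R$ be the set of $(p_0,\dots,p_3)\in(\Z^2)^4$ with $p_j$ in the $j$-th disc, $p_0=p_1-p_2+p_3$, $a\cdot b=c$, and either $a^1b^1\neq0$ or $a=b=0$. All functions below are nonnegative.
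\begin{enumerate}
\item[(i)] If all four second coordinates and one first coordinate are prescribed, then $O_\eps(L^\eps)$ elements of $\mathcal R$ remain.
\item[(ii)] $\sum_{\mathcal R}\prod_{j=0}^3u_j(p_j)\lesssim_\eps L^\eps\prod_j\|u_j\|_2$.
\item[(iii)] Let $\{j,l,j',l'\}=\{0,1,2,3\}$, and suppose that $G(p_j,p_l)$ vanishes unless $p_j$ lies on a given horizontal line. Then
\[
\sum_{\mathcal R}G(p_j,p_l)u_{j'}(p_{j'})u_{l'}(p_{l'})\lesssim_\eps L^\eps\|G\|_2\|u_{j'}\|_2\|u_{l'}\|_2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the functions are supported in the discs.

(i) Unless $a=b=0$, the product $a^1b^1=c-a^2b^2$ is known and nonzero. Apply Lemma \ref{divisor}.

(ii) We have $p_0+p_2=p_1+p_3$ and $|p_0-p_2|^2-|p_1-p_3|^2=4c$. By Lemma \ref{divisor}, each of the pairs $(p_0,p_2)$ and $(p_1,p_3)$ determines the other up to $O(L^\eps)$ choices. Cauchy-Schwarz gives (ii), and also (iii) when $\{j,l\}$ is $\{0,2\}$ or $\{1,3\}$. This argument does not use the condition on $a^1b^1$.

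(iii) In the remaining cases we relabel the parallelogram, possibly changing the sign of $c$, so that $j=2$ and $l=1$. The terms with $a=b=0$ are bounded by Cauchy-Schwarz. Put
\[
F(a,\tau):=\sum_{p:\ a\cdot p=\tau}u_0(p+a)u_3(p).
\]
Expanding $\|F\|_2^2$ gives a sum over rectangles. The proof of (ii), with $c=0$, shows that $\|F\|_2\lesssim L^\eps\|u_0\|_2\|u_3\|_2$. The other terms in (iii) sum to at most
\[
\sum_{p_2}\ \sum_{a:\ a^1\neq0}G(p_2,p_2+a)\,F(a,c+a\cdot p_2).
\]
The map $(a,p_2)\mapsto(a,c+a\cdot p_2)$ is injective when $a^1\ne0$ and $p_2$ is on a horizontal line. We conclude by Cauchy-Schwarz.
\end{proof}

The condition $a^1b^1\neq0$ can be arranged by a change of frame. For $\theta\in\Z^3\setminus\{0\}$, let $O_\theta u:=|\theta|^2u-2(\theta\cdot u)\theta$. This linear map sends $\Z^3$ injectively into itself and multiplies inner products by $|\theta|^4$.

\begin{lemma}\label{frame}
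Given at most $s$ nonzero vectors $u\in\Z^3$, there is $\theta\in\{1,\dots,2s+1\}^3$ such that $(O_\theta u)^1\neq0$ for each of them.
\end{lemma}

\begin{proof}
The product of the $(O_\theta u)^1$ is a nonzero polynomial in $\theta$ of degree at most $2s$. It cannot vanish on the whole grid.
\end{proof}

\subsection{Trees with boundedly many active leaves}

A \emph{forest} is an ordered family of rooted trees. Each \emph{node} is either a \emph{leaf} or a \emph{vertex}, and a vertex $v$ has three ordered children $v_1,v_2,v_3$. Every node counts as lying below itself. The roots carry signs, and a vertex of sign $\iota$ has children of signs $\iota,-\iota,\iota$.

A \emph{configuration} $X=(\xi_i)$ assigns a frequency in $\Z^3$ to each leaf. It defines a \emph{momentum} $p_e$ at each node by
\[
\iota_ep_e=\sum_{i\text{ below }e}\iota_i\xi_i .
\]
Thus $p_v=p_{v_1}-p_{v_2}+p_{v_3}$, and we define $a_v,b_v$ as in Section \ref{single}. Given integers $c_v$, we consider the conditions
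\[
(\mathrm C_v)\qquad (p_{v_1},p_{v_2},p_{v_3})\text{ is admissible and }a_v\cdot b_v=c_v .
\]

We shall sum over the frequencies of a set $J$ of \emph{active} leaves, while the other leaves are \emph{frozen} at given frequencies. All bounds are uniform in the frozen frequencies and in the $c_v$. A vertex is \emph{branching} for $J$ if at least two of its children have active leaves below them. There are at most $|J|$ branching vertices.

\begin{lemma}\label{piece}
Consider one tree with $|J|\leq r$, and numbers $1\leq M_i\leq L$ for $i\in J$. Partition $J$ into two-element sets called \emph{pairs} and nonempty sets called \emph{blocks}. For each block $B$, choose a leaf $i(B)\in B$ and a function $f_B(\xi_B)\geq0$ with $\|f_B\|_2\leq1$. Then
\[
\sum_{\xi_J}\prod_Bf_B(\xi_B)\leq C_rL\prod_{i\in J}M_i\prod_BM_{i(B)}^{-1/2}.
\]
The sum is over those $\xi_J$ for which $|\xi_i|\leq M_i$, the two frequencies in each pair agree, the root has a prescribed momentum, and $(\mathrm C_v)$ holds at all branching vertices.
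\end{lemma}

\begin{proof}
We write $Y\lessapprox Z$ if $Y\leq C_{r,\eps}L^\eps Z$ for every $\eps>0$.

\emph{Step 1: Reduction to the plane.} We split the sum into $O_r(1)$ parts by Lemma \ref{frame}, and apply a map $O_\theta$ to each. We may then assume that $a_v^1b_v^1\neq0$ or $a_v=b_v=0$ at each branching vertex. This changes the $M_i$ by a factor $O_r(1)$.

Call the leaves $i(B)$ \emph{distinguished}. Fix the third coordinate of every active leaf, and the second coordinate of every active leaf that is not distinguished. For a pair $\{i,i'\}$ there are $O_r(M_iM_{i'})$ choices. For a block, let $\tilde f_B$ be the resulting restriction of $f_B$. By Cauchy-Schwarz, the sum of $\|\tilde f_B\|_2$ over the choices is $O_r(M_{i(B)}^{-1/2}\prod_{i\in B}M_i)$. It therefore suffices to show that the remaining sum is $\lessapprox1$ when $\|\tilde f_B\|_2=1$ for all $B$.

We now drop the third coordinates. At each branching vertex, the four momenta belong to a set $\mathcal R$ as in Lemma \ref{planar}, with discs of radius $O_r(L)$.

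\emph{Step 2: A recursion.} Join the two leaves of each pair by a \emph{link}. In each block, join every other leaf to $i(B)$ by a link. To a link $\ell$ we attach a variable $x_\ell\in\Z$, which is the first coordinate of its non-distinguished end or ends. Let $\partial e$ be the set of links with exactly one end below the node $e$.

We define functions $H_e(p,x_{\partial e})$ of $p\in\Z^2$ and of these link variables. At $i(B)$ we take $\tilde f_B$. At any other leaf we take the indicator that $p$ equals the frequency of that leaf. At a vertex we put
\[
H_e(p_0,x_{\partial e}):=\sum\prod_{j=1}^3H_{e_j}(p_j,x_{\partial e_j}).
\]
Here we sum over the variables of the links that join leaves below different children, and over $p_1-p_2+p_3=p_0$, restricted to $\mathcal R$ if $e$ is branching. The sum to be estimated is one value of $H_e$ at the root.

Call $e$ \emph{thin} if no distinguished leaf lies below it, and \emph{open} if it is thin and $\partial e\neq\emptyset$. The root is not open, so it is enough to prove that
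\begin{equation}\label{claim}
\|H_e\|_2\lessapprox1\qquad\text{whenever $e$ is not open.}
\end{equation}

\emph{Step 3: Thin nodes.} Below a thin node $e$ all second coordinates are fixed, and $H_e$ counts configurations. Suppose that we know the momentum at one node below $e$ which has an active leaf below it. Moving up and down the tree, and using Lemma \ref{planar}(i) at each branching vertex, we recover the whole configuration below $e$ up to $\lessapprox1$ choices.

If $e$ is open and $\ell\in\partial e$, let $\kappa(p,x_\ell)$ be the sum of $H_e$ over its other link variables. It follows that
\begin{equation}\label{kappa}
\sup_p\sum_{x_\ell}\kappa(p,x_\ell)\lessapprox1,\qquad\sup_{x_\ell}\sum_p\kappa(p,x_\ell)\lessapprox1 .
\end{equation}
Moreover, $p$ is confined to a horizontal line.

If $e$ is thin and not open, the number of active leaves below it is even. If it is zero, \eqref{claim} is clear. Otherwise some branching vertex below $e$ has a child with no active leaves, since the number would be odd if there were no such vertex. The momentum of this child is known. By Lemma \ref{planar}(i) and the preceding argument, there are $\lessapprox1$ configurations below $e$ in total. This gives \eqref{claim}.

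\emph{Step 4: The other nodes.} We argue by induction. The claim holds at distinguished leaves. At a non-branching vertex, $H_e$ is a translate, possibly reflected, of the function of the child with active leaves.

Let $e$ be branching and not thin. Write $H_j:=H_{e_j}$ for $j=1,2,3$. By duality we must show that
\[
\sum_x\sum_{\mathcal R}H_0H_1H_2H_3\lessapprox1
\]
for every $H_0(p_0,x_{\partial e})\geq0$ of norm one. Each link variable occurs in exactly two factors. We use two elementary facts. First, if each variable occurs in exactly two factors of a product, repeated use of Cauchy-Schwarz bounds the sum of the product by the product of the $\ell^2$ norms. Second, replacing a factor by its $\ell^2$ norm in some of its variables increases it pointwise and preserves its norm.

If no child is open, we apply Lemma \ref{planar}(ii) for fixed $x$, and then the first fact.

Suppose that exactly one child $e_j$ is open. Choose $\ell\in\partial e_j$, and let $H_l$ be the other factor containing $x_\ell$. By the second fact, we may assume that the other variables of $\partial e_j$ occur only in $H_j$. Summing over the variables of $\partial e_j$ turns $H_jH_l$ into
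\[
G(p_j,p_l)=\sum_{x_\ell}\kappa(p_j,x_\ell)H_l(p_l,x_\ell),
\]
where the remaining link variables are held fixed. By \eqref{kappa} and Schur's test, $\|G\|_2\lessapprox\|H_l\|_2$. We apply Lemma \ref{planar}(iii), and then the first fact.

Finally, suppose that two children are open. The third child $e_l$ is not thin. By the second fact, we may assume that $H_0$ and $H_l$ do not depend on the links of the open children. By \eqref{kappa}, the sum of the two open factors over these links is $\lessapprox1$, and their momenta lie on horizontal lines. By Lemma \ref{planar}(i), each of $p_0,p_l$ now determines the quadruple up to $\lessapprox1$ choices. Cauchy-Schwarz completes the proof of \eqref{claim}.
\end{proof}

\subsection{The sum over all pairings}

For the rest of this section we fix a forest with $2k$ trees and $m$ leaves, and a vertex $v_*$ whose children are leaves. No condition is imposed at $v_*$. We also fix $f\geq0$ on $\Z^3$ with $\|f\|_2\leq1$. The active leaves are divided into two sets $W$ and $U$, and we put
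\[
\beta_i:=M_i^{1/2}\quad(i\in W),\qquad\beta_i:=M_i^{1/2}\max(M_i,m)^{1/2}\quad(i\in U).
\]

We need the following result \cite[Theorem 1.3]{AW}, which extends \cite{La}. If $Q$ is a real polynomial of degree at most $D$ in a standard Gaussian vector $g$, then for $p\geq2$,
\begin{equation}\label{latala}
\|Q(g)\|_{L^p}\leq|\E Q(g)|+C_D\sum_{d=1}^D\sum_{\mathcal P}p^{|\mathcal P|/2}\|\E\nabla^dQ(g)\|_{\mathcal P}.
\end{equation}
Here $\mathcal P$ runs over the partitions of $\{1,\dots,d\}$, and
\[
\|Z\|_{\mathcal P}:=\sup\Big\{\sum_{\eta_1,\dots,\eta_d}Z_{\eta_1\dots\eta_d}\prod_{B\in\mathcal P}f_B(\eta_B):\ \|f_B\|_2\leq1\Big\}.
\]

We first treat active leaves whose sizes are polynomially comparable.

\begin{lemma}\label{band}
Let $\eps,\vartheta\in(0,1)$ and $J=W\sqcup U$, and suppose that $L^\vartheta\leq M_i\leq L$ for $i\in J$. Then
\[
\sum_{\xi_J}\prod_{i\in W}f(\xi_i)\leq C_{\eps,\vartheta}^{|J|}L^{20k}\prod_{i\in J}M_i^\eps\beta_i .
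\]
The sum is over those $\xi_J$ with $|\xi_i|\leq M_i$ and $\odd(\xi_U)=\emptyset$ which satisfy $(\mathrm C_v)$ at all branching vertices $v\neq v_*$.
\end{lemma}

\begin{proof}
Let $r:=\lceil4/(\eps\vartheta)\rceil$. To \emph{cut} at a node means to remove the subtree below it as a separate piece, and to leave a frozen leaf in its place. We first cut at the three children of $v_*$. Then, as long as possible, we cut at a lowest node with at least $r$ remaining active leaves below it. Together with what is left of the $2k$ trees, this gives at most $|J|/r+2k+3$ pieces. Each has at most $3r$ active leaves.

We prescribe the root momenta of the pieces in the order of their removal. There are $O_r(L^3)$ choices for a piece with active leaves, and one choice for any other piece. We keep $(\mathrm C_v)$ only if $v$ is branching within its own piece, which excludes $v_*$. The pieces are now coupled only through the condition $\odd(\xi_U)=\emptyset$.

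Let $(g_\xi)$ be independent standard real Gaussians. Then $\mathbf 1_{\odd(\xi_U)=\emptyset}\leq\E\prod_{i\in U}g_{\xi_i}$. For each piece $\tau$ with active leaves, put
\[
Q_\tau(g):=\sum\ \prod_{i\in W\cap\tau}f(\xi_i)\prod_{i\in U\cap\tau}g_{\xi_i},
\]
where we sum over the configurations of $\tau$ that obey the retained conditions. There are at most $m$ such pieces. For the prescribed root momenta, our sum is therefore at most
\[
\E\prod_\tau Q_\tau\leq\prod_\tau\|Q_\tau\|_{L^m}.
\]

We apply \eqref{latala} with $p=m$. By the product rule and Wick's formula, $\E\nabla^dQ_\tau$ is a sum of $O_r(1)$ nonnegative tensors. In each of them, $d$ leaves of $U\cap\tau$ carry the indices and the other leaves of $U\cap\tau$ are paired. Testing such a tensor against $\prod_{B\in\mathcal P}|f_B|$ gives exactly a sum as in Lemma \ref{piece}, with the leaves of $W\cap\tau$ as additional one-element blocks. The same holds for $\E Q_\tau$. For $i\in U$, both $M_i$ and $m^{1/2}M_i^{1/2}$ are at most $\beta_i$. Assigning one factor $m^{1/2}$ to the distinguished leaf of each $B\in\mathcal P$, we obtain
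\[
\|Q_\tau\|_{L^m}\leq C_rL\prod_{i\in J\cap\tau}\beta_i .
\]
The whole sum is thus at most $C_r^{|J|}L^{4(|J|/r+2k+3)}\prod\beta_i$. Finally, $L^{4/r}\leq M_i^\eps$ and $4(2k+3)\leq20k$.
\end{proof}

\begin{proposition}\label{count}
Let $I=W\sqcup U$ be the set of active leaves. Let $M_i\leq R$ be sizes for $i\in I$, where $R\geq1$. For every $\eps\in(0,1)$,
\[
\sum_{\xi_I}\prod_{i\in W}f(\xi_i)\leq C_\eps^mR^{40k}\prod_{i\in I}M_i^\eps\beta_i .
\]
The sum is over those $\xi_I$ for which $\xi_i$ has size $M_i$, $\odd(\xi_U)=\emptyset$, and $(\mathrm C_v)$ holds for all $v\neq v_*$.
\end{proposition}

\begin{proof}
Put $\Pi:=\prod_IM_i$, $N:=\lceil84/\eps\rceil$ and $\Lambda_j:=2^{N^j}$ for $j\geq0$. The $j$-th \emph{layer} consists of the leaves with $\Lambda_j\leq M_i<\Lambda_{j+1}$. For some residue class modulo $N$, the product of the $M_i$ over the layers in that class is at most $\Pi^{1/N}$. We freeze these leaves, which costs at most $\Pi^{6/N}$.

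The other layers form \emph{bands} of at most $N-1$ consecutive layers, separated by frozen layers. We discard empty bands. Lemma \ref{band} applies to each band $J$, with $L=L_J:=\max_JM_i$ and $\vartheta=N^{-N}$. If $J'$ is lower than $J$, then $L_{J'}^N\leq L_J$. Hence $\prod_JL_J\leq R^2$. Equal frequencies have equal sizes, so $\odd(\xi_{U\cap J})=\emptyset$ for each band.

Let $J$ be a band other than the lowest, let $j$ be the index of the frozen layer just beneath it, and put $\Lambda:=\Lambda_j$. The leaves of lower bands have sizes less than $\Lambda$, and those of $J$ have sizes at least $\Lambda^N$. The conditions at the vertices branching for $J$ depend on the lower bands only through their contributions to the momenta of the children of these vertices. Let $\Theta_J$ denote this list of contributions.

The sets of leaves below these children are nested or disjoint. So $\Theta_J$ is determined by the signed sums of frequencies over at most $3|J|$ disjoint sets of lower leaves. These sums form a vector $s\in\Z^d$ with $d\leq9|J|$ and $|s|_1\leq3m\Lambda$. The number of such vectors is at most
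\[
e^{3m/\Lambda}\sum_{s\in\Z^d}e^{-|s|_1/\Lambda^2}\leq e^{3m/\Lambda}(3\Lambda^2)^{9|J|}\leq e^{3m/\Lambda}\prod_{i\in J}M_i^{36/N}.
\]
Since $\sum_j\Lambda_j^{-1}\leq1$, prescribing all the $\Theta_J$ costs at most $e^{3m}\Pi^{36/N}$.

For each band $J$, we now keep only the parity condition in $J$ and the conditions at the vertices $v\neq v_*$ branching for $J$, with the prescribed $\Theta_J$ substituted. They involve only $J$ and the higher bands. They are the conditions of Lemma \ref{band}, with the lower leaves frozen at any values that realize $\Theta_J$. We sum over the bands from the lowest to the highest, using that lemma with $\eps/2$. As $42/N\leq\eps/2$, the proposition follows.
\end{proof}

\section{The dependently randomized hierarchy}\label{dependent}

In Subsections \ref{form}--\ref{conclusion} we assume that $\alpha>\frac12$. We put $m:=2(n+k)$ and fix $\eps\in(0,1)$ with $10\eps\leq\alpha-\frac12$. Constants $C$ depend only on $\alpha$, and constants $A_k$ only on $\alpha$ and $k$. Any power of $m$ whose exponent depends only on $\alpha,k$ is at most $A_k2^m$.

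\subsection{The form of the Duhamel terms}\label{form}

By \eqref{conj}, $\sigma_n^{(k)}(t)=\int_0^tT^\omega D(t-s)T^\omega\gamma^{(n+k)}(s)\,ds$, where
\[
D(t):=(-i)^n\int_{t>t_1>\dots>t_{n-1}>0}\U(t-t_1)B^{(k+1)}\,\U(t_1-t_2)\cdots\U(t_{n-1})B^{(k+n)}\,dt_1\cdots dt_{n-1}.
\]
For $n=1$ this means $D(t)=-i\,\U(t)B^{(k+1)}$.

Let $\gamma_A$ be the restriction of $\gamma$ to the frequencies with $\odd(\vec\xi,\vec\xi')=A$. It is bosonic if $\gamma$ is, and $T^\omega\gamma=\sum_A(\prod_{\eta\in A}h_\eta)\gamma_A$. By orthogonality of the characters,
\begin{equation}\label{orth}
\E\|T^\omega D(t)T^\omega\gamma\|_\alpha^2=\sum_A\|D(t)\gamma_A\|_\alpha^2 .
\end{equation}
Theorem \ref{T3}(a) therefore follows from Minkowski's inequality in $s$ and the next proposition.

\begin{proposition}\label{main}
There is $\delta=\delta(\alpha)\in(0,1)$ such that, for $0<t\leq1$, every set $A$ and every bosonic $\gamma=\gamma_A$ of order $n+k$,
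\[
\|D(t)\gamma\|_\alpha\leq A_kC^nt^{\delta(n-1)}\|\gamma\|_\alpha .
\]
\end{proposition}

We may assume that $|A|\leq m$. By \eqref{wick}, with all signs equal to one, we may insert the factor $\chi$ in every collision operator in $D(t)$. Each collision then splits one entry into an admissible triple.

A sequence of $n$ splittings is the same as a forest with $2k$ roots, $n$ vertices and $m$ leaves, together with an ordering of the vertices in which parents precede children. Since $\gamma$ is bosonic, its value $\gamma(X)$ on the leaves does not depend on this ordering. It depends only on the \emph{type} of $X$, by which we mean the two multisets of frequencies on the positive and on the negative leaves.

Fix the forest and the last vertex $v_*$, whose children are leaves. There are at most $n2^{3n+2k}$ choices. Up to a null set, the time simplices of the corresponding orderings tile the region
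\[
\Delta:=\{(t_v)_{v\neq v_*}\in(0,t)^{n-1}:\ t_v<t_{v'}\text{ if $v$ is a child of $v'$}\}.
\]
Put $c(X):=(a_v\cdot b_v)_{v\neq v_*}$. By \eqref{phase}, the contribution to the coefficient of $D(t)\gamma$ at $\mathbf p\in(\Z^3)^{2k}$ has modulus at most
\begin{equation}\label{expansion}
\sum_X|K(c(X))|\,|\gamma(X)|,\qquad K(c):=\int_\Delta\exp\Big(2i\sum_{v\neq v_*}\iota_vc_vt_v\Big)\prod_{v\neq v_*}dt_v .
\end{equation}
Here $X$ runs over the configurations with root momenta $\mathbf p$ and $\odd(X)=A$ that are admissible at every vertex, including $v_*$.

\begin{lemma}\label{kernel}
If $1/p=1-\eps$, then $\|K\|_{\ell^p(\Z^{n-1})}\leq C^nt^{\delta(n-1)}$ for some $\delta=\delta(\eps)\in(0,1)$.
\end{lemma}

\begin{proof}
View $\Delta$ as a subset of $\T^{n-1}$. Its indicator is a product of at most $2n$ indicators of arcs, evaluated at $t_v$ or at $t_{v'}-t_v$. Multiplication by one of them acts on Fourier coefficients by convolution along parallel lattice lines. The kernel is a combination of a point mass and two modulated discrete Hilbert kernels. By the theorem of M. Riesz, this operator is bounded on $\ell^{p_0}$ for $1<p_0<\infty$, uniformly in the arc. Starting from the constant function, we get $\|K\|_{p_0}\leq C_{p_0}^n$. We take $1<p_0<p$ and interpolate with $|K|\leq t^{n-1}$.
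\end{proof}

The derivatives on the output will be absorbed by one leaf in each tree. Fix a total order on $\Z^3$ that refines the order by length. For a root $\rho$, let $n_\rho(\eta)$ be the sum of the signs of the leaves below $\rho$ with frequency $\eta$. Then
\begin{equation}\label{root}
\iota_\rho p_\rho=\sum_\eta n_\rho(\eta)\eta,\qquad\sum_\eta n_\rho(\eta)=\iota_\rho\neq0 .
\end{equation}
Take the largest $\eta$ with $n_\rho(\eta)\neq0$. We call the leftmost leaf below $\rho$ with this frequency the \emph{pivot} of $\rho$. By \eqref{root}, $\langle p_\rho\rangle\leq m\langle\eta\rangle$.

We fix the set $P$ of pivots, in at most $2^m$ ways, and the sizes $M_i$ of the leaves $i\notin P$. Let $\X$ be the resulting set of admissible configurations with $\odd(X)=A$, and put $\Pi:=\prod_{i\notin P}M_i$. With $\tilde\gamma:=S^{(n+k,\alpha)}\gamma$, we have on $\X$
\begin{equation}\label{weights}
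\prod_\rho\langle p_\rho\rangle^\alpha\,|\gamma(X)|\leq m^{2k\alpha}2^{m\alpha}\,\Pi^{-\alpha}|\tilde\gamma(X)| .
\end{equation}

\subsection{The row and column sums}

Let $\nu(\eta)$ be the number of leaves with frequency $\eta$. The weight in Schur's test will be
\[
w(X):=\prod_i\big(\nu(\xi_i)/m\big)^{1/2}.
\]
It depends only on the type $S$ of $X$. If $\nu_\pm$ are the multiplicities on the leaves of sign $\pm1$, the number of tuples $(\vec\xi;\vec\xi')$ of type $S$ is
\[
\frac{((m/2)!)^2}{\prod_\eta\nu_+(\eta)!\,\nu_-(\eta)!}\geq\frac{(m/2e)^m}{\prod_\eta\nu(\eta)^{\nu(\eta)}}=(2e)^{-m}w(S)^{-2}.
\]
Consequently,
\begin{equation}\label{types}
\sum_S|\tilde\gamma(S)|^2w(S)^{-2}\leq(2e)^m\|\gamma\|_\alpha^2 .
\end{equation}

Let $\X^S$ be the set of $X\in\X$ of type $S$, and $\X_{\mathbf p}$ the set of $X\in\X$ with root momenta $\mathbf p$.

\begin{lemma}\label{column}
For all $S$ and $c$,
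\[
\sum_{X\in\X^S,\ c(X)=c}w(X)\leq A_kC^m\,\Pi^\eps\prod_{i\notin P}\min(M_i,m)^{1/2}.
\]
\end{lemma}

\begin{proof}
The function $f:=(\nu/m)^{1/2}$ is determined by $S$. It satisfies $\|f\|_2=1$ and $\|f\|_1\leq m^{1/2}$. We freeze the pivots and the leaves with $M_i>m$, at a cost of $\|f\|_1$ each. To the other leaves we apply Proposition \ref{count}, with $U=\emptyset$ and $R=m$.
\end{proof}

\begin{lemma}\label{row}
For all $\mathbf p$ and $c$,
\[
\sum_{X\in\X_{\mathbf p},\ c(X)=c}w(X)\leq A_kC^m\,\Pi^{4\eps}\prod_{i\notin P}\frac{M_i}{\min(M_i,m)^{1/2}}.
\]
\end{lemma}

\begin{proof}
The factor $R^{40k}$ in Proposition \ref{count} forces us to treat the few largest frequencies separately. Arrange the $M_i$, $i\notin P$, as $M_{(1)}\geq M_{(2)}\geq\cdots$, and extend this sequence by ones. We have $\sum_q\log M_{(q)}=\log\Pi$, while $\sum_q1/q$ diverges. Hence there is $q\leq q_0(k,\eps)$ such that
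\begin{equation}\label{R}
R^{80kq}\leq\Pi^\eps,\qquad R:=M_{(q)} .
\end{equation}
Let $I:=\{i\notin P:M_i\leq R\}$. Its complement $I^c$ has at most $q+2k$ leaves.

\emph{Step 1: The leaves in $I^c$.} We claim that the number of values taken by $\xi_{I^c}$ in the sum is at most
\begin{equation}\label{top}
A_k2^mR^{9q+30k}\,\Pi^\eps\prod_{i\in I^c\setminus P}M_i .
\end{equation}
Let $J$ be the set of leaves with $\langle\xi_i\rangle\geq R$. It consists of $I^c\setminus P$ and some of the pivots. In this step, branching refers to $J$. We prescribe the following data:
\begin{itemize}
\item the set $J$, and the frequencies of the pivots outside $J$;
\item the partition of $J$ into classes of equal frequency, the order of these frequencies, the classes whose frequency lies in $A$, and the frequencies of those classes;
\item the contributions of the leaves outside $J$ to the momenta of the roots and of the children of branching vertices;
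\item a frame from Lemma \ref{frame} in which $a_v^1b_v^1\neq0$ or $a_v=b_v=0$ at each branching vertex.
\end{itemize}
The numbers of choices are at most $4^k(2R)^{6k}$, $A_km^{q+2k}$, $(3mR)^{9q+24k}$ and $A_k$, respectively. Coordinates now refer to the chosen frame.

Consider a class that contains no pivot and whose frequency is not in $A$. It has at least two leaves, all of the same size $M_i$. We choose its last two coordinates, in at most $A_kM_i^2$ ways. Together these choices cost at most $A_k\prod_{I^c\setminus P}M_i$.

If a class contains the pivot of $\rho$, it is the largest class with a nonzero coefficient in \eqref{root}. Taking such classes in increasing order, we see that their last two coordinates are determined as well. We thus know the last two coordinates on all of $J$, and hence at all children of branching vertices.

To find the first coordinates, we descend from the roots. Let $e$ be a branching vertex or a leaf of $J$. Let $e'$ be the nearest node, equal to or above $e$, that is a root or a child of a branching vertex. The same leaves of $J$ lie below $e$ and $e'$, so $p_{e'}$ and the prescribed data determine $p_e$. Every momentum lies within $m\Pi$ of $0$ or of $\pm p_\rho$, according to whether the pivot lies below that node. So at a branching vertex $v\neq v_*$ with known momentum, Lemma \ref{planar}(i) leaves $O_{k,\eps,\eps'}((m\Pi)^{\eps'})$ choices for the momenta of the children. We take $\eps':=\eps/(q_0+2k)$.

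This determines $\xi_J$, except possibly on the children of $v_*$ when $v_*$ is branching. In that case $p_{v_*}$ is known, and so are the frequencies of the children outside $J$. An undetermined class consists of children of $v_*$, and its frequency is not in $A$. It therefore has exactly two elements. By admissibility these are the first and third children. The frequency $p_2$ of the second child is then known, and $2p_1=p_{v_*}+p_2$ determines the class. This proves \eqref{top}.

\emph{Step 2: The leaves in $I$.} Freeze $\xi_{I^c}$. Then $A':=\odd(\xi_I)$ is determined. Let $\nu_I$ be the multiplicity function of $\xi_I$. Since $(\nu/\nu_I)^{\nu_I}\leq e^{\nu-\nu_I}$ wherever $\nu_I>0$, we have
\[
w(X)\leq e^m\prod_{i\in I}(\nu_I(\xi_i)/m)^{1/2}.
\]

Call $\eta$ \emph{heavy} if $\nu_I(\eta)\geq6/\eps$. Let $W\subset I$ consist of all leaves with a heavy frequency, and of one leaf for each other frequency in $A'$. Put $U:=I\setminus W$, so that $\odd(\xi_U)=\emptyset$. Let $\nu_W$ be the multiplicity function of $\xi_W$ and $f:=(\nu_W/m)^{1/2}$. Then $\|f\|_2\leq1$ and
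\[
w(X)\leq C^mm^{-|U|/2}\prod_{i\in W}f(\xi_i).
\]

There are at most $8^m\Pi^\eps$ possibilities for $(W,f)$. Indeed, there are at most $2^m$ choices each for $W$, for a set containing one leaf of each heavy frequency, and for the multiplicities of these frequencies. The heavy frequencies themselves have at most $\prod M_i^6\leq\Pi^\eps$ values, where the product is over the chosen leaves. Together with $A'$, these data determine $f$.

We apply Proposition \ref{count} for each $(W,f)$. Both $\beta_i$ for $i\in W$ and $m^{-1/2}\beta_i$ for $i\in U$ are at most $M_i/\min(M_i,m)^{1/2}$. The sum of $w(X)$ over $\xi_I$ is thus at most
\[
C^mR^{40k}\,\Pi^{2\eps}\prod_{i\in I}\frac{M_i}{\min(M_i,m)^{1/2}}.
\]
We multiply this by \eqref{top}. The missing denominators for $i\in I^c\setminus P$ cost at most $m^{q_0/2}$. Since $9q+70k\leq80kq$, the lemma follows from \eqref{R}.
\end{proof}

\subsection{Convergence of the Duhamel expansion}\label{conclusion}

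\begin{proof}[Proof of Proposition \ref{main}]
Write $K_X:=|K(c(X))|$. By Cauchy-Schwarz and \eqref{types},
\begin{align*}
\sum_{\mathbf p}\Big(\sum_{\X_{\mathbf p}}K_X|\tilde\gamma(X)|\Big)^2
&\leq\Big(\sup_{\mathbf p}\sum_{\X_{\mathbf p}}K_Xw(X)\Big)\sum_{\X}K_X\frac{|\tilde\gamma(X)|^2}{w(X)}\\
&\leq\Big(\sup_{\mathbf p}\sum_{\X_{\mathbf p}}K_Xw(X)\Big)\Big(\sup_S\sum_{\X^S}K_Xw(X)\Big)(2e)^m\|\gamma\|_\alpha^2 .
\end{align*}

Let $\mathcal Y$ be one of the sets $\X_{\mathbf p}$ or $\X^S$. Given the other leaves, each pivot has one possible frequency in the first case, and at most $m$ in the second. So $|\mathcal Y|\leq m^{2k}\Pi^6$. By H\"older's inequality in $c$, with $1/p=1-\eps$,
\[
\sum_{\mathcal Y}K_Xw(X)\leq\|K\|_p\,|\mathcal Y|^\eps\sup_c\sum_{X\in\mathcal Y,\ c(X)=c}w(X).
\]
By Lemmas \ref{kernel}, \ref{column} and \ref{row}, the product of the two suprema is at most $A_kC^mt^{2\delta(n-1)}\Pi^{1+17\eps}$.

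In view of \eqref{expansion} and \eqref{weights}, the contribution of $\X$ to $\|D(t)\gamma\|_\alpha$ is at most
\[
A_kC^mt^{\delta(n-1)}\Pi^{\frac12+9\eps-\alpha}\|\gamma\|_\alpha\leq A_kC^mt^{\delta(n-1)}\Pi^{-\eps}\|\gamma\|_\alpha .
\]
The sum of $\Pi^{-\eps}$ over all dyadic $M_i$ is at most $C^m$. So is the number of choices of the forest, of $v_*$ and of $P$. As $m=2n+2k$, this proves the proposition, and with it Theorem \ref{T3}(a).
\end{proof}

Let $P_N$ be the projection that restricts all entries to $|\xi|\leq N$.

\begin{corollary}\label{existence}
Let $\alpha>\frac12$, and let the $\gamma_0^{(k)}$ be bosonic with $\|\gamma_0^{(k)}\|_\alpha\leq C_1^k$. Define $\sigma_n^{(k)}$ from the sequence $\gamma^{(k)}(t)=\sigma_0^{(k)}(t):=\U(t)\gamma_0^{(k)}$. There is $T=T(\alpha,C_1)>0$ such that, for every $k$, the series $\Gamma^{(k)}:=\sum_{n\geq0}\sigma_n^{(k)}$ converges in $C([0,T];L^2(\Omega;H^\alpha))$. Its sum solves the dependently randomized hierarchy in the sense that
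\[
\Gamma^{(k)}(t)=\U(t)\gamma_0^{(k)}-i\lim_{N\to\infty}\int_0^t\U(t-s)[B^{(k+1)}]^\omega P_N\Gamma^{(k+1)}(s)\,ds\quad\text{in }L^2(\Omega;H^\alpha).
\]
\end{corollary}

\begin{proof}
Convergence follows from Theorem \ref{T3}(a). For fixed $N$, the integral multiplied by $-i$ equals $\sum_{n\geq1}\sigma_{n,N}^{(k)}(t)$, where $\sigma_{n,N}^{(k)}$ is \eqref{sigma} with $P_N$ inserted to the right of the first collision operator.

These terms obey the bound of Theorem \ref{T3}(a) uniformly in $N$. To see this, split $\Delta$ into at most $n$ parts according to the vertex with the largest time. Each part is defined by at most $n$ further inequalities, so Lemma \ref{kernel} still holds. On each part, $P_N$ only removes configurations from \eqref{expansion}.

For trigonometric polynomials, $\sigma_{n,N}^{(k)}=\sigma_n^{(k)}$ when $N$ is large. We conclude by density and by dominated convergence in $n$.
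\end{proof}

\begin{remark}\label{nonsym}
Pivots also show that, for $\alpha>\frac34$, any fixed composition of operators $[B^\pm_{j,l}]^\omega$ and free evolutions is bounded from $H^\alpha$ to $L^2(\Omega;H^\alpha)$, without symmetry or non-resonance. This is the estimate discussed in \cite[Subsection 6.1]{SS}. Indeed, such a composition corresponds to one forest with labeled leaves. By the argument for \eqref{orth} and Cauchy-Schwarz, it suffices to bound $\sum_X\prod_{i\notin P}\langle\xi_i\rangle^{-2\alpha}$ for fixed $\mathbf p$, $P$ and $A$. Prescribe the classes of equal frequency, their order, and the values that lie in $A$. The classes with a pivot are determined by the others through \eqref{root}. Each remaining class contributes at most $\sum_\eta\langle\eta\rangle^{-4\alpha}<\infty$. The constant obtained in this way grows faster than exponentially in $n$.
\end{remark}

\subsection{Sharpness of the range $\alpha>\frac12$}

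The obstruction is a single pair of equal frequencies, ranging over a plane orthogonal to all the other frequencies.

\begin{proof}[Proof of Theorem \ref{T3}(b)]
Fix $n\geq2$. We shall find $t\in(0,T]$ such that, with $\gamma^{(n+k)}(s)=\U(s)\gamma$, the ratio $\|\sigma_n^{(k)}(t)\|_{L^2(\Omega;H^\alpha)}/\|\gamma\|_\alpha$ is unbounded over positive semidefinite bosonic trigonometric polynomials $\gamma$. This suffices, since $\sigma_n^{(k)}$ depends only on the member of order $n+k$ of the sequence.

\emph{Step 1: The data.} Write points of $\T^3$ as $(x,y)\in\T\times\T^2$, and let $\phi(x):=1+e^{ix}$. For $\zeta\in\Z^2\setminus\{0\}$ and a complex parameter $z$, put $u_0:=\phi+ze^{i\zeta\cdot y}$. We write $|u\rangle\langle u|$ for the kernel $u\otimes\bar u$. Let $\gamma_\zeta$ be the coefficient of $z\bar z$ in $|u_0\rangle\langle u_0|^{\otimes(n+k)}$.

The $\gamma_\zeta$ are bosonic, positive semidefinite of rank one, and mutually orthogonal. The norm $\|\gamma_\zeta\|_\alpha$ is a constant multiple of $\langle\zeta\rangle^{2\alpha}$. On the event $h_0=h_{(1,0,0)}=1$, which has probability $\frac14$, we have $T^\omega\gamma_\zeta=\gamma_\zeta$ for all $\zeta$.

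Let $G_\zeta(t)$ be the $n$-th Duhamel term of $\U(s)\gamma_\zeta$ without randomization, averaged over all $2k$ variables $y_j,y_j'$. These functions lie in a finite-dimensional space that does not depend on $\zeta$. We claim that
\begin{equation}\label{limit}
G_\zeta(t)\to G(t)\quad\text{as }|\zeta|\to\infty,\qquad G(t)\neq0\quad\text{for small }t>0 .
\end{equation}
Assume this, and fix such a $t\leq T$. Take $\gamma:=\sum\langle\zeta\rangle^{-4\alpha}\gamma_\zeta$ and $\Sigma:=\sum\langle\zeta\rangle^{-4\alpha}$, both summed over $N_0\leq|\zeta|\leq N$ with $N_0$ large. Then $\|\gamma\|_\alpha\sim\Sigma^{1/2}$ and $\|\sigma_n^{(k)}(t)\|_{L^2(\Omega;H^\alpha)}\gtrsim\Sigma$, uniformly in $N$. As $\alpha\leq\frac12$ and $\zeta$ ranges over $\Z^2$, we have $\Sigma\to\infty$. It remains to prove \eqref{limit}.

\emph{Step 2: The limit.} Solve $i\partial_tu+\Delta u=\lambda|u|^2u$, $u(0)=u_0$, as a formal power series in a real parameter $\lambda$. Modulo $z^2$ and $\bar z^2$,
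\[
u=v+e^{-it|\zeta|^2}\big(z\psi e^{i\zeta\cdot y}+\bar z\tilde\psi e^{-i\zeta\cdot y}\big),\qquad v=v_0+|z|^2v_1,
\]
where $v,\psi,\tilde\psi$ do not depend on $y$ and have initial values $\phi,1,0$. The tensor powers of $|u\rangle\langle u|$ solve the hierarchy with coupling $\lambda$. So $G_\zeta$ is the coefficient of $\lambda^n|z|^2$ in $|v\rangle\langle v|^{\otimes k}$.

With $\mathcal L:=i\partial_t+\partial_x^2$ and $E:=e^{2it|\zeta|^2}$, the equations are
\begin{gather*}
\mathcal Lv=\lambda|v|^2v+2\lambda|z|^2\big((|\psi|^2+|\tilde\psi|^2)v+\bar E\psi\tilde\psi\bar v\big),\\
\mathcal L\psi=\lambda\big(2|v_0|^2\psi+Ev_0^2\overline{\tilde\psi}\big),\qquad
\mathcal L\tilde\psi=\lambda\big(2|v_0|^2\tilde\psi+Ev_0^2\bar\psi\big).
\end{gather*}
At each order in $\lambda$, the coefficients are trigonometric polynomials in $x$ of degree bounded independently of $\zeta$. By induction on the order, Duhamel's formula and the Riemann-Lebesgue lemma, they converge uniformly on $[0,T]$ as $|\zeta|\to\infty$. The limits solve the system without the terms containing $E$ or $\bar E$. In particular $\tilde\psi=0$ in the limit.

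Multiplying $v$ by $e^{2i\lambda t|z|^2}$ does not change $|v\rangle\langle v|$. We may therefore compute $G$ from
\begin{gather*}
\mathcal Lv_0=\lambda|v_0|^2v_0,\qquad\mathcal L\psi=2\lambda|v_0|^2\psi,\\
\mathcal Lv_1=\lambda\big(2|v_0|^2v_1+v_0^2\bar v_1\big)+2\lambda(|\psi|^2-1)v_0,\qquad v_1(0)=0 .
\end{gather*}

\emph{Step 3: The limit is nonzero.} Expand in $t$ as well, and let $O_j$ denote a series of monomials $\lambda^at^b$ with $b-a\geq j$. Put $\varrho:=|\phi|^2=2+2\cos x$. Then
\[
v_0=e^{-i\lambda t\varrho}\phi+O_1,\qquad\psi=e^{-2i\lambda t\varrho}+O_1 .
\]
The identity $\partial_t|\psi|^2=-2\partial_x\operatorname{Im}(\bar\psi\,\partial_x\psi)$ gives $|\psi|^2-1=2\lambda t^2\varrho''+O_2$. Substituting this in the equation for $v_1$, we find
\[
v_1=-\tfrac{4i}{3}\lambda^2t^3\varrho''v_0+O_2 .
\]
Writing $[F]:=\sum_{j=1}^k(F(x_j)-F(x_j'))$, we conclude that
\[
G(t)=-\frac{4i}{3}\,\frac{(-i)^{n-2}}{(n-2)!}\,t^{n+1}\,[\varrho'']\,[\varrho]^{n-2}\,|\phi\rangle\langle\phi|^{\otimes k}+O(t^{n+2}).
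\]
The leading coefficient is a product of nonzero trigonometric polynomials. This proves \eqref{limit}.
\end{proof}

\end{document}
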